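\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\sot}{\mathrm{S}^1_2}
\newcommand{\ido}{\mathrm{I}\Delta_0+\Omega_1}
\newcommand{\qpl}{\mathsf{QPL}}
\newcommand{\qgl}{\mathsf{QGL}}
\newcommand{\prf}{\mathsf{Prf}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Quiet}{\mathsf{Quiet}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Vardanyan's theorem through consistency oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solovay's theorem gives all $\Sigma_1$-sound, effectively axiomatised extensions of elementary arithmetic one and the same decidable propositional provability logic. Vardanyan showed that predicate logic behaves very differently: the quantified provability logic of Peano Arithmetic is $\Pi^0_2$-complete. Visser and de Jonge extended this to all the theories just mentioned.

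These results rely on exponentiation, and on formulas that quantify into the scope of the box. In this paper we dispense with both. Following the idea behind M\"unchhausen provability, we let a consistency statement stand in for a $\Pi_1$ oracle. Here it states the consistency of a sentence of pure predicate logic, so that the oracle can be written down in the modal language.

We prove that the quantified provability logic of the bounded arithmetic $\ido$ is $\Pi^0_2$-complete. For this theory and for all the theories above, $\Pi^0_2$-completeness already holds for formulas in which the box is applied to sentences only. On the positive side, we axiomatise the monodic principles common to all these theories, and show that the monadic and two-variable monodic fragments are decidable over elementary arithmetic and its extensions.
\end{abstract}

\section{Introduction}

Solovay \cite{Sol} proved that the propositional schemes about provability which Peano Arithmetic ($\pa$) verifies are just the theorems of the modal logic $\mathsf{GL}$. One can ask the same question for schemes of predicate logic, and this gives the \emph{quantified provability logic} $\qpl(T)$ of a theory $T$. Montagna \cite{Mon} showed that $\qgl$, the obvious predicate version of $\mathsf{GL}$, is incomplete for $\pa$. Artemov \cite{Art} showed that the schemes which are always true form a non-arithmetical set. Vardanyan \cite{Var} then proved that $\qpl(\pa)$ is $\Pi^0_2$-complete, so that it has no effective axiomatisation. Visser and de Jonge \cite{VdJ} generalised this to the $\Sigma_1$-sound extensions of elementary arithmetic ($\ea$). Two problems are left open by this line of work.

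The first concerns theories without exponentiation. The derivability conditions hold in the bounded arithmetic $\ido$, but provable $\Sigma_1$-completeness is not available there. For this reason even the propositional provability logic of $\ido$ is unknown \cite{BV}; it heads the list of problems in \cite{JV}. Can the quantified provability logic of $\ido$ be axiomatised?

The second concerns the search for fragments that avoid Vardanyan's theorem. Artemov and Japaridze \cite{AJ} proved that the one-variable fragment is decidable, and de Almeida Borges and Joosten \cite{AB} did the same for a strictly positive fragment. See \cite{KK} for recent work on the arithmetical embedding of finite Kripke models. A much larger candidate is suggested by the known proofs of Vardanyan's theorem, which all quantify into the box. One may forbid this or, equivalently, let the box bind all variables in its scope. For this reading Yavorsky \cite{Yav}, and later Hao and Tourlakis \cite{HT}, obtained effective calculi with arithmetical completeness theorems. However, these calculi can be complete only if the theory may vary with the formula, because Montagna's counterexample does not quantify into the box. Can the logic of a single theory, such as $\pa$, be axiomatised once quantifying in is forbidden?

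We answer both questions in the negative. The idea comes from Joosten's M\"unchhausen provability \cite{Joo}. There, the Friedman-Goldfarb-Harrington theorem (FGH, see \cite{Vis}) is used to replace an arbitrary $\Pi_1$ oracle by a consistency statement, so that no syntactic class has to be mentioned. The modal language cannot mention syntactic classes either, but it does have consistency statements. Given a $\Pi_1$ sentence, we shall find a modality-free sentence $\varphi$ such that $\Diamond\varphi$ implies the $\Pi_1$ sentence under every realisation. Under the intended realisation a form of the converse holds too. We then consider
\begin{equation}\label{eq:test}
\Box(\Box q\to\Box\bot\vee\Diamond\varphi)\ \to\ \Box(\Box q\to\Box\bot),
\end{equation}
where $q$ is a propositional letter. Our main result, Theorems \ref{thm:main} and \ref{thm:bounded}, is that the set of $\varphi$ for which \eqref{eq:test} belongs to $\qpl(T)$ is $\Pi^0_2$-complete. Here $T$ is $\ido$ or any $\Sigma_1$-sound extension of $\ea$.

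We also show how much can be saved. A formula is \emph{monodic} if each of its boxed subformulas has at most one free variable. The main result excludes an axiomatisation of the monodic fragment of any one of our theories. Nevertheless, the monodic principles that they all share are exactly those provable in $\qgl$. Moreover, the monadic and the two-variable monodic fragments are decidable, and are the same for all $\Sigma_1$-sound extensions of $\ea$. This extends the completeness theorem of \cite{Yav} and the decidability theorem of \cite{AJ}.

Several ingredients are borrowed. Placing a finite arithmetic inside a predicate formula goes back to \cite{Mon,Art,Var}. The fixed point of Section \ref{sec:sound} is in the tradition of the $\Pi^0_2$-completeness proofs for partial conservativity by Solovay and Lindstr\"om, see \cite{Lin}. Using reflection for short proofs in place of $\Sigma_1$-completeness is the method of \cite{Sve,VV,BV}. The states of Section \ref{sec:monodic} are the quasistates of Wolter and Zakharyaschev \cite{WZ}, and their arithmetical embedding builds on \cite{AJ,Yav}.

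\paragraph{Plan of the paper}
Section \ref{sec:prelim} fixes notation and collects some facts on small numbers. Section \ref{sec:oracles} singles out the theories to which our argument applies and constructs the oracles. Section \ref{sec:sound} gives a sufficient condition for the validity of certain instances of \eqref{eq:test}. Section \ref{sec:complete} shows that the condition is also necessary, which yields $\Pi^0_2$-completeness. Section \ref{sec:monodic} contains the positive results. Finally, Section \ref{sec:bounded} verifies that bounded arithmetic is among our theories.

\section{Preliminaries}\label{sec:prelim}

Most of this section is standard. For background we refer to \cite{Bus,HP,Boo}.

\subsection{Arithmetic}

By a \emph{theory} we always mean a $\Sigma_1$-sound theory $T$ in the language of arithmetic which contains Buss's $\sot$ and is given by a $\Delta^b_1$ set of axioms. Symbols of $\sot$ that are missing from the language of $T$ are read as definitions. For extensions of $\ea$ an elementary set of axioms will do as well: by Craig's trick it can be replaced by a $\Delta^b_1$ set with a provably equivalent provability predicate.

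We write $|x|$ for the binary length of $x$, use binary numerals, and identify expressions with their codes. The $\Delta^b_1$ formula $\prf(y,\chi)$ says that $y$ is a $T$-proof of $\chi$. We put $\Box\chi:=\exists y\,\prf(y,\chi)$ and $\Diamond\chi:=\neg\Box\neg\chi$. A dot, as in $\Box\chi(\dot x)$, indicates that the numeral of $x$ is substituted.

We freely use the derivability conditions, the fixed point lemma, and
\[
T\vdash\delta(\vec x)\to\Box\delta(\dot{\vec x})\qquad\text{for }\delta\in\exists\Sigma^b_1.
\]
If $T$ contains $\ea$, the latter holds for all $\Sigma_1$ formulas. By $\Sigma_1$-soundness, $T\vdash\Box\chi$ implies $T\vdash\chi$. In particular $T\nvdash\Box\bot$.

\subsection{Quantified provability logic}

Modal formulas are built from predicate letters of any arity, including $0$, with connectives, quantifiers and $\Box$. There is no identity and there are no function symbols or constants. A \emph{realisation} $*$ assigns to each $n$-ary letter an arithmetical formula with $n$ argument places and no other free variables. It commutes with connectives and quantifiers, and $(\Box A(\vec x))^*:=\Box A^*(\dot{\vec x})$.

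\begin{definition}
$\qpl(T)$ is the set of modal sentences $F$ such that $T\vdash F^*$ for all realisations $*$. A formula is \emph{de dicto} if all its boxed subformulas are sentences.
\end{definition}

Clearly $\qpl(T)$ is a $\Pi^0_2$ set. The logic $\qgl$ has the axioms and rules of predicate logic and of $\mathsf{GL}$, for all modal formulas. Its theorems are provable in $T$ under every realisation.

We reserve a predicate letter for identity and one for the graph of each symbol of $\sot$. For a sentence $\alpha$ in the language of $\sot$, let $\widetilde\alpha$ be the modality-free sentence obtained by rewriting $\alpha$ with these letters. Let $\Ar$ be a finite axiomatisation of $\sot$ in these letters. It includes the axioms of identity and the statements that the graphs of function symbols are total and functional. A realisation $\circ$ is \emph{standard} if it gives the reserved letters their intended meaning. In that case $T\vdash\Ar^\circ$ and $T\vdash\widetilde\alpha^{\,\circ}\leftrightarrow\alpha$.

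\subsection{Small numbers}

A \emph{$T$-cut} is a formula that, provably in $T$, defines a non-empty initial segment closed under the operations of $\sot$. We need three known facts; see \cite{Pud}, or the exposition in \cite[Section 2]{JV}.

\begin{lemma}\label{lem:cuts}
Let $T$ be a theory.
\begin{enumerate}
\item If $T$ proves that a formula holds of $0$ and is preserved by successor, then some $T$-cut provably implies this formula.
\item For each $T$-cut $J$ we have $T\vdash\forall x\,\Box J(\dot x)$.
\item If a finite extension $U$ of $T$ interprets $\sot$, then some $U$-cut is, provably in $U$, definably isomorphic to an initial segment of the interpreted numbers.
\end{enumerate}
\end{lemma}

We shall use them in the following form.

\begin{lemma}\label{lem:small}
Let $T$ be a theory.
\begin{enumerate}
\item\label{it:exp} $T\vdash\forall a\,\Box\,\exists w\,(\dot a\le|w|)$.
\item\label{it:transfer} Let $\mu(y)$ be a bounded formula in the language of $\sot$, and put $\alpha:=\exists y\,\mu(y)$. For every realisation $*$,
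\[
T\vdash\forall x\,\Box\big(\exists y{\le}\dot x\,\mu(y)\to(\Ar\to\widetilde\alpha)^*\big).
\]
\item\label{it:tiny} For every formula $C(z)$,
\[
T\vdash\forall a\,\Box\,\forall t,k{\le}|\dot a|\,\big(\prf(t,C(\dot k))\to C(k)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Item \ref{it:exp}, the formula $\exists w\,(a\le|w|)$ holds of $0$ and is preserved by successor. So the first two parts of Lemma \ref{lem:cuts} apply.

For Item \ref{it:transfer}, the realisation $*$ interprets $\sot$ in $U:=T+\Ar^*$. Let $J$ be the $U$-cut given by the third part of Lemma \ref{lem:cuts}. Bounded formulas are absolute between a structure and an initial segment that is closed under its operations. Hence $U\vdash J(y)\wedge\mu(y)\to\widetilde\alpha^{\,*}$. The formula $\Ar^*\to J(x)$ is a $T$-cut, so $T\vdash\forall x\,\Box(\Ar^*\to J(\dot x))$. Since $J$ is closed downwards, the claim follows.

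For Item \ref{it:tiny}, we reason in $T$ and consider each of the $(|a|+1)^2$ pairs $t,k\le|a|$. If $t$ proves $C(\overline k)$, then we have a proof of the consequent of the corresponding instance. If not, we can refute the antecedent, which is a false $\Delta^b_1$ sentence. We join these proofs with a proof that the numerals $\overline 0,\dots,\overline{|a|}$ exhaust the numbers up to $|a|$. The construction takes time polynomial in $|a|$ and is verified by $\Sigma^b_1$ length induction.
\end{proof}

\section{Theories for consistency oracles}\label{sec:oracles}

Our argument needs two properties of a theory. We isolate them first, so that theories with and without exponentiation can be treated together.

\subsection{Amenable theories}

\begin{definition}
A theory $T$ is \emph{amenable} if it satisfies the following conditions.
\begin{enumerate}
\item[\rm(R)] For each sentence $\chi$,
\[
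T\vdash\forall x\,\Box\big(\exists y{\le}\dot x\,\prf(y,\chi)\to\chi\big).
\]
\item[\rm(B)] If $N$ is a finite set of sentences and $T\vdash\Box\chi\to\Box\bot$ for all $\chi\in N$, then
\[
T\vdash\forall x\,\Big(\Box\,\exists y{\le}\dot x\bigvee_{\chi\in N}\prf(y,\chi)\ \to\ \Box\bot\Big).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ea}
Every theory that contains $\ea$ is amenable.
\end{lemma}

\begin{proof}
We reason in $T$ and fix $x$. For (R), if some $y\le x$ proves $\chi$, then $\Box\chi$. Otherwise the antecedent under the box is a false bounded sentence, and so it is refutable. For (B), if some $y\le x$ proves a member $\chi$ of $N$, then $\Box\chi$, whence $\Box\bot$. Otherwise the sentence under the box is refutable, so its provability again gives $\Box\bot$.
\end{proof}

\subsection{Predicate sentences as oracles}

The next lemma is our version of the FGH theorem. It differs from the usual one in two ways. The first half holds under all realisations, and the second half is weakened so that it holds without exponentiation.

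\begin{lemma}\label{lem:oracle}
Let $T$ be amenable and let $\delta(x)$ be a $\Sigma^b_1$ formula. One can effectively find a modality-free sentence $\varphi$, containing only reserved letters, such that
\begin{enumerate}
\item\label{it:all} $T\vdash\exists x\,\delta(x)\to\Box\neg\varphi^*$ for every realisation $*$;
\item\label{it:std} $T\vdash\Box\neg\varphi^\circ\to\exists x\,\Box\,\exists y{\le}\dot x\,\delta(y)$ for every standard realisation $\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the fixed point lemma there is a sentence $\sigma$ with $T\vdash\sigma\leftrightarrow\alpha$, where
\[
\alpha:=\exists y\,\mu(y)\qquad\text{and}\qquad\mu(y):=\delta(y)\wedge\forall p{\le}y\,\neg\prf(p,\sigma).
\]
We put $\varphi:=\Ar\wedge\neg\widetilde\alpha$.

For Item \ref{it:all}, we reason in $T$ and assume $\delta(x)$, so that $\Box\delta(\dot x)$. Under the box there are two cases. If no $p\le x$ proves $\sigma$, then $\mu(x)$. If some $p\le x$ proves $\sigma$, then $\sigma$ holds by (R). So there is a $y$ with $\mu(y)$, and by the definition of $\mu$ we have $y<p\le x$. This shows $\Box\,\exists y{\le}\dot x\,\mu(y)$. By Lemma \ref{lem:small}.\ref{it:transfer} we get $\Box(\Ar\to\widetilde\alpha)^*$, that is, $\Box\neg\varphi^*$.

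For Item \ref{it:std}, note that $T\vdash\neg\varphi^\circ\leftrightarrow\sigma$. We reason in $T$ and assume $\Box\neg\varphi^\circ$. Then some $p$ proves $\sigma$, and hence $\Box\prf(\dot p,\sigma)$. Under the box $\sigma$ holds, and any $y$ with $\mu(y)$ lies below $p$. Thus $\Box\,\exists y{\le}\dot p\,\delta(y)$.
\end{proof}

If $T$ contains $\ea$, the two items together give $T\vdash\Diamond\varphi^\circ\leftrightarrow\Diamond\top\wedge\forall x\,\neg\delta(x)$, which is the familiar form of the theorem.

\section{Arithmetical soundness of the test formulas}\label{sec:sound}

In this section and the next we fix an amenable theory $T$ and a Turing machine $e$. Let $W_e$ be the set of inputs on which $e$ halts. We shall define an instance of \eqref{eq:test} that is valid just in case $W_e$ is infinite.

The instance depends on a $\Sigma_1$ sentence $S$, which works as follows. A sentence $\chi$ is \emph{activated} once we have seen both a proof of $\Box\chi\wedge S\to\Box\bot$ and an element of $W_e$ above $\chi$. The sentence $S$ says that some activated sentence is provable. However, activations only count until a \emph{stop} occurs. A stop with label $k$ occurs when nothing new has been activated since stage $k$, and a short proof has appeared that the provability of such a stop implies $\Box\bot$.

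Formally, the simultaneous fixed point lemma gives a sentence $S$ and a formula $B(k)$ such that
\[
T\vdash S\leftrightarrow\exists w\,\delta(w)\qquad\text{and}\qquad T\vdash B(k)\leftrightarrow\exists w\,\exists s{\le}|w|\,\Stop(s,k).
\]
Here $\Act(a,\chi)$ is the $\Delta^b_1$ formula saying that
\begin{itemize}
\item $\chi$ is a sentence and $a$ is a pair $\langle p,c\rangle$,
\item $p$ is a proof of $\Box\chi\wedge S\to\Box\bot$, and
\item $c$ is a halting computation of $e$ on an input greater than $\chi$.
\end{itemize}
Under the usual coding it provably implies $\chi\le a$. The remaining formulas are
\begin{align*}
C(z)&:=\Box B(\dot z)\to\Box\bot,\\
\Quiet(k,s)&:=\forall a,\chi{\le}s\,\big(\Act(a,\chi)\to\exists a'{\le}k\,\Act(a',\chi)\big),\\
\Stop(s,k)&:=k\le|s|\ \wedge\ \exists t{\le}|s|\,\prf(t,C(\dot k))\ \wedge\ \Quiet(k,s),\\
\delta(w)&:=\exists a,\chi{\le}|w|\,\exists y{\le}w\,\big(\Act(a,\chi)\wedge\prf(y,\chi)\\
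&\hspace{10em}{}\wedge\forall s{<}a\,\forall k{\le}s\,\neg\Stop(s,k)\big).
\end{align*}
All quantifiers displayed in $\Stop(s,k)$ and $\Quiet(k,s)$ are bounded by $s$ when $k\le|s|$. Moreover, we only use $\Stop(s,k)$ for $s\le|w|$. So we may take $\delta$ to be $\Sigma^b_1$ and $B$ to be $\exists\Sigma^b_1$.

\begin{definition}
Let $\varphi_e$ be the sentence that Lemma \ref{lem:oracle} provides for this $\delta$. The \emph{test formula} $F_e$ is \eqref{eq:test} with $\varphi:=\varphi_e$.
\end{definition}

The formula $F_e$ is de dicto and can be computed from $e$. We first observe that no stop really occurs.

\begin{lemma}\label{lem:nostop}
For all natural numbers $s$ and $k$, the sentence $\Stop(\overline s,\overline k)$ is false.
\end{lemma}

\begin{proof}
Otherwise $B(\overline k)$ is a true $\exists\Sigma^b_1$ sentence, so that $T\vdash\Box B(\overline k)$. The stop also supplies a proof of $C(\overline k)$. Hence $T\vdash\Box\bot$, contrary to $\Sigma_1$-soundness.
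\end{proof}

The theory $T$ need not know this. The next lemma shows that early stops do no harm under the box.

\begin{lemma}\label{lem:act}
Let $\chi$ be a sentence such that $W_e$ has an element greater than $\chi$. Then
\[
T\vdash\Box(\Box\chi\wedge S\to\Box\bot)\to\Box(\Box\chi\to\Box\bot).
\]
\end{lemma}

\begin{proof}
Let $c$ be a halting computation of $e$ on an input greater than $\chi$. We reason in $T$, assume that $p$ proves $\Box\chi\wedge S\to\Box\bot$, and put $a:=\langle p,c\rangle$. Then $\Act(a,\chi)$. By our assumption, $\Sigma^b_1$-completeness and Lemma \ref{lem:small}, the following hold under the box:
\begin{enumerate}
\item[(i)] $\Box\chi\wedge S\to\Box\bot$;
\item[(ii)] $\Act(a,\chi)$;
\item[(iii)] $\exists w\,(a\le|w|)$;
\item[(iv)] $\forall t,k{\le}|a|\,(\prf(t,C(\dot k))\to C(k))$.
\end{enumerate}
We now work under the box, assume that $y$ proves $\chi$, and derive $\Box\bot$. By (iii) we can choose $w\ge y$ with $a\le|w|$.

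If there are no $s<a$ and $k\le s$ with $\Stop(s,k)$, then (ii) gives $\delta(w)$. So $S$ holds, and (i) yields $\Box\bot$.

Suppose instead that $\Stop(s,k)$ with $s<a$. Since $s\le|w|$, we have $B(k)$, and therefore $\Box B(\dot k)$. Also $k\le|s|\le|a|$, and some $t\le|s|\le|a|$ proves $C(\overline k)$. By (iv) we obtain $C(k)$, and so $\Box\bot$.
\end{proof}

\begin{theorem}\label{thm:sound}
If $W_e$ is infinite, then $F_e\in\qpl(T)$.
\end{theorem}

\begin{proof}
Let $*$ be a realisation and put $\chi:=q^*$. By Lemma \ref{lem:oracle}.\ref{it:all} we have $T\vdash S\to\neg\Diamond\varphi_e^*$. Hence
\[
T\vdash\Box(\Box\chi\to\Box\bot\vee\Diamond\varphi_e^*)\to\Box(\Box\chi\wedge S\to\Box\bot).
\]
As $W_e$ is infinite, Lemma \ref{lem:act} applies to $\chi$, and we get $T\vdash F_e^*$.
\end{proof}

\section{$\Pi^0_2$-completeness of the de dicto fragment}\label{sec:complete}

If $W_e$ is finite, only finitely many sentences are ever activated. A stop whose label comes after their activation then gives a counterexample to $F_e$.

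\begin{lemma}\label{lem:finite}
If $W_e$ is finite, then $F_e^\circ$ is false for some standard realisation $\circ$.
\end{lemma}

\begin{proof}
Let $N$ be the set of sentences $\chi$ such that $\Act(a,\chi)$ is true for some $a$. Each member of $N$ lies below an element of $W_e$, so $N$ is finite. For $\chi\in N$ we have $T\vdash\Box\chi\wedge S\to\Box\bot$. By Lemma \ref{lem:act} and $\Sigma_1$-soundness, it follows that
\begin{equation}\label{eq:low}
T\vdash\Box\chi\to\Box\bot\qquad\text{for all }\chi\in N.
\end{equation}
Choose $k$ so large that each $\chi\in N$ satisfies $\Act(a,\chi)$ for some $a\le k$. Then $\Quiet(k,s)$ is true for all $s$. Let $\circ$ be a standard realisation with $q^\circ:=B(\overline k)$.

We claim that
\begin{equation}\label{eq:claim}
T\vdash B(\overline k)\wedge\delta(w)\to\exists y{\le}w\bigvee_{\chi\in N}\prf(y,\chi).
\end{equation}
We reason in $T$. Let $\Stop(s,k)$, and let $a,\chi,y$ witness $\delta(w)$. Since $k\le s$, the last conjunct of $\delta(w)$ excludes $s<a$. So $\chi\le a\le s$, and $\Quiet(k,s)$ gives $\Act(a',\chi)$ for some $a'\le k$. As $k$ is standard, a finite case distinction shows that $\chi$ is one of the members of $N$. This proves \eqref{eq:claim}.

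Next we show that the antecedent of $F_e^\circ$ is true. We reason in $T$ and assume $\Box B(\overline k)$ and $\Box\neg\varphi_e^\circ$. By Lemma \ref{lem:oracle}.\ref{it:std} there is an $x$ with $\Box\,\exists w{\le}\dot x\,\delta(w)$. Using \eqref{eq:claim} under the box, we get
\[
\Box\,\exists y{\le}\dot x\bigvee_{\chi\in N}\prf(y,\chi).
\]
By \eqref{eq:low} and (B) this implies $\Box\bot$. Thus $T\vdash\Box q^\circ\to\Box\bot\vee\Diamond\varphi_e^\circ$, as required.

Finally, suppose that the consequent of $F_e^\circ$ were true. Then some number $t$ would be a proof of $C(\overline k)$. For any $s$ with $k,t\le|s|$ we would have $\Stop(s,k)$, which contradicts Lemma \ref{lem:nostop}.
\end{proof}

We can now put the two halves together.

\begin{theorem}\label{thm:main}
Let $T$ be amenable; for instance, let $T$ be any theory containing $\ea$. The following are equivalent:
\begin{enumerate}
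\item $W_e$ is infinite;
\item $F_e\in\qpl(T)$;
\item $F_e^*$ is true for every realisation $*$.
\end{enumerate}
Consequently, $\qpl(T)$, its de dicto fragment, and the set of modality-free sentences $\varphi$ for which \eqref{eq:test} lies in $\qpl(T)$ are all $\Pi^0_2$-complete.
\end{theorem}

\begin{proof}
The first item implies the second by Theorem \ref{thm:sound}, and the third implies the first by Lemma \ref{lem:finite}. Assume the second, and suppose that the antecedent of $F_e^*$ is true. Then it is provable, so the consequent is provable too. By $\Sigma_1$-soundness the consequent is true.

The three sets are $\Pi^0_2$, and $\{e: W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete. Since $\varphi_e$ and $F_e$ are computable from $e$, the last claim follows.
\end{proof}

\section{Some notes on the monodic fragment}\label{sec:monodic}

Theorem \ref{thm:main} rests on the fact that a fixed theory cannot verify the consistency of all satisfiable predicate sentences. We now show that, for monodic formulas, this is the only obstacle to the completeness of $\qgl$. Given such a formula, it suffices to supply finitely many true consistency statements as oracles.

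\subsection{Types and states}

Fix a monodic sentence $F$ and a variable $x$. Let $\Box A_1,\dots,\Box A_m$ list the boxed subformulas of $F$ up to permutations of the variables, where each $A_i$ has at most $x$ free. For each $i$ take a new letter $U_i$, which is unary if $x$ is free in $A_i$ and nullary otherwise. Let $E^\flat$ be the result of replacing the maximal boxed subformulas of $E$ by the corresponding atoms $U_i(y)$ or $U_i$.

A \emph{type} is a subset $t$ of
\[
\{U_1,\dots,U_m,\ A_1^\flat,\dots,A_m^\flat,\ F^\flat\}.
\]
We regard all these formulas as formulas in $x$. We write $t(x)$ for the conjunction of those in $t$ and the negations of the others. A \emph{state} is a non-empty set $Q$ of types. It is \emph{satisfiable} if the classical sentence
\[
\gamma_Q:=\bigwedge_{t\in Q}\exists x\,t(x)\ \wedge\ \forall x\bigvee_{t\in Q}t(x)
\]
has a model. Let $\widehat\gamma_Q$ be the modal sentence obtained by substituting $\Box A_i$ for $U_i$ in $\gamma_Q$.

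We write $t\rightsquigarrow t'$ if $U_i\in t$ implies $U_i,A_i^\flat\in t'$ for all $i$. This relation is transitive. A \emph{demand} of $Q$ is a pair $(t,i)$ with $t\in Q$ and $U_i\notin t$. A state $Q'$ \emph{meets} this demand if
\begin{itemize}
\item for each $s\in Q$ there is an $s'\in Q'$ with $s\rightsquigarrow s'$, and
\item there is a $t'\in Q'$ with $t\rightsquigarrow t'$ and $A_i^\flat\notin t'$.
\end{itemize}

\begin{definition}
The \emph{good} states form the least set containing every satisfiable state each of whose demands is met by a member of the set. The \emph{rank} of a good state is the stage at which it enters this inductive definition.
\end{definition}

L\"ob's rule disposes of all other states at once.

\begin{lemma}\label{lem:bad}
If $Q$ is not good, then $\qgl\vdash\neg\widehat\gamma_Q$. Hence, if $\qgl\nvdash F$, there is a good state none of whose types contains $F^\flat$.
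\end{lemma}

\begin{proof}
Let $G$ be the conjunction of the sentences $\neg\widehat\gamma_Q$ for all $Q$ that are not good. By L\"ob's rule it suffices to prove $\Box G\to\neg\widehat\gamma_Q$ for each such $Q$. If $Q$ is unsatisfiable, then $\neg\widehat\gamma_Q$ is an instance of a theorem of predicate logic.

Otherwise $Q$ has a demand $(t,i)$ that no good state meets. We reason in $\qgl$, assume $\widehat\gamma_Q$, and pick an element $x_s$ of type $s$ for each $s\in Q$. Then $\neg\Box A_i(x_t)$. Also $\Box(A_j(x_s)\wedge\Box A_j(x_s))$ whenever $U_j\in s$. Therefore
\[
\Diamond\Big(\neg A_i(x_t)\wedge\bigwedge_{s\in Q}\ \bigwedge_{U_j\in s}\big(A_j(x_s)\wedge\Box A_j(x_s)\big)\Big).
\]
By predicate logic, the formula under the diamond implies the disjunction of the $\widehat\gamma_{Q'}$ over all $Q'$ that meet $(t,i)$. None of these is good, so $\Diamond\neg G$, as required.

For the last claim, predicate logic proves the disjunction of all $\widehat\gamma_Q$. So $\qgl$ proves this disjunction restricted to the good states. Since $F^\flat$ is a sentence, it belongs to all types of a satisfiable state or to none. If it belonged to the types of every good state, we would get $\qgl\vdash F$.
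\end{proof}

A good state can be unfolded into a finite tree.

\begin{lemma}\label{lem:tree}
Let $Q$ be good. There is a finite tree $(W,<)$ with root $r$, together with good states $Q_w$, finite sets $I_w$ and surjections $\tp_w\colon I_w\to Q_w$ for $w\in W$, such that $Q_r=Q$ and
\begin{enumerate}
\item if $w<v$, then $I_w\subseteq I_v$ and $\tp_w(d)\rightsquigarrow\tp_v(d)$ for all $d\in I_w$;
\item if $d\in I_w$ and $U_i\notin\tp_w(d)$, then $A_i^\flat\notin\tp_v(d)$ for some $v>w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_r:=Q$ and let $\tp_r$ be the identity. Suppose that $w$ has been constructed. For each $d\in I_w$ and each $i$ with $U_i\notin\tp_w(d)$ we add a child $v$. Its state $Q_v$ is a good state of lower rank than $Q_w$ that meets $(\tp_w(d),i)$.

Let $I_v$ consist of $I_w$ and a disjoint copy of $Q_v$. On the copy, $\tp_v$ is the obvious map. For $d'\in I_w$ choose $\tp_v(d')\in Q_v$ with $\tp_w(d')\rightsquigarrow\tp_v(d')$, taking care that $A_i^\flat\notin\tp_v(d)$. Ranks decrease along branches, so the tree is finite. The first item follows from the transitivity of $\rightsquigarrow$.
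\end{proof}

\subsection{Arithmetical completeness for monodic formulas}

We use Solovay's construction in the following form \cite{Sol,Boo,JJM}. Let $T$ be a theory containing $\ea$, and let $(W,<)$ be a finite tree with root $r$. Add a new point $0$ below $r$. There is an elementary function $h$ into $W\cup\{0\}$ which is provably non-decreasing and has a limit $L$, such that $T+L=r$ is consistent and, for $w\in W$,
\begin{equation}\label{eq:solovay}
T\vdash L=w\ \to\ \Box\bigvee_{v>w}L=v\ \wedge\ \bigwedge_{v>w}\Diamond\,L=v.
\end{equation}
We also use the arithmetised completeness theorem \cite{HP}: for a sentence $\gamma$ of pure predicate logic, $\pa+\mathrm{Con}(\gamma)$ defines a structure and proves that $\gamma$ holds in it.

\begin{theorem}\label{thm:monodic}
Let $F$ be a monodic sentence with $\qgl\nvdash F$.
\begin{enumerate}
\item There is a true $\Pi_1$ sentence $\pi$ such that $F\notin\qpl(T)$ for every theory $T$ containing $\pa+\pi$.
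\item If every satisfiable $\gamma_Q$ has a finite model, then $F\notin\qpl(T)$ for every theory $T$ containing $\ea$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a good state as in Lemma \ref{lem:bad} and unfold it by Lemma \ref{lem:tree}. For the first item, let $\pi$ be the conjunction of the sentences $\mathrm{Con}(\gamma_{Q_w})$, and let $M_w$ be the model of $\gamma_{Q_w}$ that is defined in $\pa+\pi$. For the second item, let $M_w$ be a finite model. In both cases the domain of $M_w$ is a set of numbers.

Let $h$ and $L$ be as above. Put $I_0:=I_r$, and number the elements of each $I_w$ starting from $0$. Let $\ind(n)$ be the element of $I_{h(n)}$ whose number is $n$ modulo the size of $I_{h(n)}$. This function is elementary. If $L=w\in W$, then all its values lie in $I_w$. Moreover, $h(n)=w$ for all large $n$, so each $d\in I_w$ is a value infinitely often.

Under the assumption $L=w$ we define a map $g_w$ from the numbers to $M_w$. Let $d=\ind(n)$, and let $j$ be the number of $n'<n$ with $\ind(n')=d$. If $j$ is an element of $M_w$ of type $\tp_w(d)$, put $g_w(n):=j$. Otherwise let $g_w(n)$ be the least element of that type. Then $T+L=w$ proves that $g_w(n)$ has type $\tp_w(\ind(n))$. It also proves that $g_w$ is onto, because $\tp_w$ is onto the set of types realised in $M_w$. When $M_w$ is finite, $\ea$ suffices for all this. For each predicate letter $P$ of $F$ we put
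\[
P^*(\vec n):=\bigvee_{w\in W}\big(L=w\ \wedge\ M_w\models P(g_w(\vec n))\big).
\]

Let $E$ be a subformula of $F$, up to a permutation of the variables. We prove by induction on $E$ that for all $w\in W$,
\begin{equation}\label{eq:truth}
T\vdash L=w\to\forall\vec n\,\big(E^*(\vec n)\leftrightarrow M_w\models E^\flat(g_w(\vec n))\big).
\end{equation}
Atoms and connectives are immediate, and for quantifiers we use that $g_w$ is onto.

Let $E$ be $\Box A_i(x)$; if $A_i$ is a sentence, we treat $x$ as a dummy variable. By the induction hypothesis, for $v\in W$ and $d\in I_v$, the theory $T$ proves that $L=v\wedge\ind(n)=d$ implies $A_i^*(n)$ if $A_i^\flat\in\tp_v(d)$, and implies $\neg A_i^*(n)$ otherwise.

We reason in $T$, assume $L=w$, fix $n$, and distinguish cases on $d=\ind(n)\in I_w$. By $\Sigma_1$-completeness, $\Box(\ind(\dot n)=d)$. If $U_i\in\tp_w(d)$, then $A_i^\flat\in\tp_v(d)$ for all $v>w$, so \eqref{eq:solovay} gives $\Box A_i^*(\dot n)$. If $U_i\notin\tp_w(d)$, then $A_i^\flat\notin\tp_v(d)$ for some $v>w$. Since $\Diamond\,L=v$, we get $\neg\Box A_i^*(\dot n)$. As $g_w(n)$ has type $\tp_w(d)$, this proves \eqref{eq:truth}.

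The sentence $F^\flat$ fails in $M_r$, so $T\vdash L=r\to\neg F^*$. Since $T+L=r$ is consistent, $T\nvdash F^*$.
\end{proof}

\begin{corollary}\label{cor:monodic}
Let $F$ be a monodic sentence.
\begin{enumerate}
\item $\qgl\vdash F$ if and only if $F\in\qpl(T)$ for all theories $T$.
\item Suppose that all letters of $F$ are at most unary, or that $F$ uses at most two variables. Then for each theory $T$ containing $\ea$, we have $\qgl\vdash F$ if and only if $F\in\qpl(T)$. For such $F$ this condition is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from soundness and Theorem \ref{thm:monodic}, applied to the sound theory $\pa+\pi$.

In the second item, the sentences $\gamma_Q$ are monadic, or can be written with two variables. Both classes have the finite model property and a decidable satisfiability problem \cite{BGG}. So the second part of Theorem \ref{thm:monodic} applies, and the good states can be computed. By Lemma \ref{lem:bad} and the proof of Theorem \ref{thm:monodic}, $\qgl\vdash F$ holds just in case $F^\flat$ belongs to the types of every good state.
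\end{proof}

\section{Weakening the base theory: bounded arithmetic}\label{sec:bounded}

So far our only examples of amenable theories contain $\ea$. However, Sections \ref{sec:sound} and \ref{sec:complete} made no use of exponentiation beyond conditions (R) and (B). For $\ido$, with its usual proof predicate, condition (R) is the small reflection principle.

\begin{theorem}[Verbrugge and Visser \cite{VV}]\label{thm:vv}
Let $T$ be $\ido$. For every sentence $\chi$,
\[
T\vdash\forall x\,\Box\,\forall y{\le}\dot x\,\big(\prf(y,\chi)\to\chi\big).
\]
\end{theorem}

Condition (B) holds for a different reason than it did in $\ea$. There we could search through all proofs up to $x$. Here we use Parikh's theorem \cite{Par,HP}: if $\ido$ proves $\forall y\,\exists z\,\theta$ with $\theta$ bounded, then it proves $\forall y\,\exists z{\le}r(y)\,\theta$ for some monotone term $r$ of $\sot$.

\begin{lemma}\label{lem:bounded}
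The theory $\ido$ is amenable.
\end{lemma}

\begin{proof}
Let $T$ be $\ido$. By Theorem \ref{thm:vv} only (B) remains. Let $N$ be finite, with $T\vdash\Box\chi\to\Box\bot$ for all $\chi\in N$. Parikh's theorem gives a monotone term $r$ such that
\[
T\vdash\bigvee_{\chi\in N}\prf(y,\chi)\to\exists z{\le}r(y)\,\prf(z,\bot).
\]
We reason in $T$, assume $\Box\,\exists y{\le}\dot x\bigvee_{\chi\in N}\prf(y,\chi)$, and put $u:=r(x)$. Since $\Box(r(\dot x)=\dot u)$, we get $\Box\,\exists z{\le}\dot u\,\prf(z,\bot)$. Condition (R) for the sentence $\bot$ now yields $\Box\bot$.
\end{proof}

Together with Theorem \ref{thm:main}, this answers the first question of the introduction.

\begin{theorem}\label{thm:bounded}
The quantified provability logic of $\ido$ is $\Pi^0_2$-complete, and so is its de dicto fragment. In particular, neither has an effective axiomatisation.
\end{theorem}

The proof of Lemma \ref{lem:bounded} works for any theory that satisfies Parikh's theorem and condition (R). Our argument does not determine the propositional provability logic of $\ido$, and that problem remains open.

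\end{document}
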